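\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[top=23 mm, bottom=23 mm, left=22 mm, right=22 mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\bE{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\one{\mathbf{1}}
\def\zero{\mathbf{0}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ZD}{\mathrm{ZD}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\IC}{\mathrm{IC}}

\title{Sharp Bounds for Disjointness under Product and Weakly Correlated Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter, Milojevi\'c, Sudakov and Tomon recently showed that two players holding independent random subsets of $[n]$ can decide disjointness with error $\eps$ using $O(\sqrt{n\ln(1/\eps)})$ bits, and deduced a bound for inputs with limited mutual information. We find the exact asymptotics: if $\eps\to0$ and $\ln(1/\eps)=o(n)$, then the hardest product distribution requires $(2/\ln2+o(1))\sqrt{n\ln(1/\eps)}$ bits. We also find the leading constant for every fixed number of players, and for zero-error protocols on correlated inputs. Moreover, we determine the complexity up to an absolute constant factor, simultaneously in $n$, the number of players, the error $\eps\le 1/3$ and the amount of correlation. In particular, this closes the polylogarithmic gap in the multiparty bounds of Dershowitz, Oshman and Roth.

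All upper bounds come from one deterministic protocol, which never errs and depends only on the marginals. It rests on a partition lemma: after announcing a set of missing elements at a fixed price per element, a player's set is, in a suitable sense, as dense as a binomial random set on the elements that remain.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{set disjointness} problem $\DISJ_{n,m}$, there are $m\ge2$ players, the $i$-th of whom holds a set $A_i\subseteq[n]$, and they wish to decide whether $A_1\cap\dots\cap A_m=\varnothing$. They do so by writing bits on a blackboard which all of them see. The bits written so far determine who writes next and, at the end, the answer. The \emph{cost} of a protocol on an input is the number of bits written. For $m=2$ this is the usual two-party model, in which even randomized protocols need $\Omega(n)$ bits, by the theorems of Kalyanasundaram--Schnitger \cite{KS92} and Razborov \cite{R92}. For general $m$, Braverman and Oshman \cite{BO15} showed that the randomized complexity is $\Theta(m+n\ln m)$.

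These lower bounds use strongly correlated inputs, and this paper is concerned with what happens when the correlation is limited. Given a distribution $\mu$ of $(A_1,\dots,A_m)$, let $D^\mu_\eps$ be the least worst-case cost of a deterministic protocol which errs with probability at most $\eps$ under $\mu$. Let $Z^\mu$ be the least expected cost under $\mu$ of a deterministic protocol which is correct on \emph{every} input. We measure correlation by
\[I(\mu)=\KL(\mu\,\|\,\mu_1\times\dots\times\mu_m),\qquad\text{where }\KL(\mu\|\pi)=\sum_a\mu(a)\ln\frac{\mu(a)}{\pi(a)}\]
and $\mu_1,\dots,\mu_m$ are the marginals. For two players, this is the mutual information $I(A_1:A_2)$. Throughout, information is measured with natural logarithms and communication in bits. Put
\[\SD_\eps(n,m,k)=\sup_{I(\mu)\le k}D^\mu_\eps\qquad\text{and}\qquad \ZD(n,m,k)=\sup_{I(\mu)\le k}Z^\mu,\]
so that $k=0$ is the case of product distributions.

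For small constant $\eps$, Babai, Frankl and Simon \cite{BFS86} placed $\SD_\eps(n,2,0)$ between $\Omega(\sqrt n)$ and $O(\sqrt n\ln n)$. Bottesch, Gavinsky and Klauck \cite{BGK15} removed the logarithm, and showed that $\SD_\eps(n,2,k)$ is $O(\sqrt{n(k+1)}/\eps^2)$ and, for $1\le k\le\eps n$, also $\Omega(\sqrt{nk/\eps})$. Andoni, Jiang and Weinstein \cite{AJW25} gave a protocol of cost $O(\sqrt{n\ln(1/\eps)}\ln n)$ for product distributions, together with a nearly matching lower bound. The best two-party upper bounds so far are due to Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST26}, who proved
\begin{equation}\label{eq:HMST}
\SD_\eps(n,2,k)=O\Big(\sqrt{n(k+1)/\eps}\Big)\qquad\text{and}\qquad \SD_\eps(n,2,0)=O\Big(\sqrt{n\ln(1/\eps)}\Big).
\end{equation}
For more players, Dershowitz, Oshman and Roth \cite{DOR21} showed that, for constant $\eps$, the quantity $\SD_\eps(n,m,0)$ equals $m+n^{1-1/m}$ up to polylogarithmic factors. Oshman and Roth \cite{OR23} obtained bounds of the same precision for finding the whole intersection.

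Our first result gives the order of magnitude in all parameters at once. It is expressed through the functions
\[g(\theta)=\ln\frac1{1-\theta^{1/m}}\qquad\text{and}\qquad F(L)=m+n\cdot g\Big(\frac{\min\{L,n\}}{2n}\Big).\]

\begin{theorem}\label{thm:order}
For all $n\ge1$, $m\ge2$, $k\ge0$ and $0<\eps\le1/3$, we have
\[\SD_\eps(n,m,k)=\Theta\Big(F\Big(\ln\frac1\eps+\frac k\eps\Big)\Big)\qquad\text{and}\qquad \ZD(n,m,k)=\Theta\big(F(k+1)\big),\]
where the implied constants are absolute.
\end{theorem}

To interpret this, note that for $1\le L\le n$,
\[F(L)=\begin{cases}\Theta\big(n^{1-1/m}L^{1/m}\big)&\text{if }m\le\ln(2n/L),\\[1mm]
\Theta\Big(m+n\ln\big(1+\frac{m}{\ln(2n/L)}\big)\Big)&\text{otherwise.}\end{cases}\]
Thus $k=0$ closes the gap left in \cite{DOR21}, while $k=n$ recovers the bound of \cite{BO15}. For two players, $F(L)=\Theta(\sqrt{n\min\{L,n\}})$. Hence the term $1/\eps$ in the first bound of \eqref{eq:HMST} should be $\ln(1/\eps)$, and $O(\sqrt{n(k+1)})$ bits suffice on average with no error at all. By Markov's inequality, the latter is best possible when $k\le n$.

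Our second result goes beyond the order of magnitude, and it is the main new statement in the two-party case. Let $c_m=\frac{m}{(m-1)\ln2}$.

\begin{theorem}\label{thm:sharp}
Fix $m\ge2$, and let $L=L(n)$ satisfy $L\to\infty$ and $L=o(n)$. Then both $\SD_{e^{-L}}(n,m,0)$ and $\ZD(n,m,L)$ are equal to
\[(c_m+o(1))\,n^{1-1/m}L^{1/m}.\]
In particular, $\SD_\eps(n,2,0)=\big(\frac2{\ln2}+o(1)\big)\sqrt{n\ln(1/\eps)}$ whenever $\eps\to0$ and $\ln(1/\eps)=o(n)$.
\end{theorem}

The constant $2/\ln 2$ was found earlier by Braverman, Garg, Pankratov and Weinstein \cite{BGPW13} as the cost per element of testing disjointness of two \emph{small} sets, sharpening a theorem of H\aa stad and Wigderson \cite{HW}. So Theorem~\ref{thm:sharp} says that no product distribution, however large or structured its sets, is asymptotically harder than a pair of random sets of size $\sqrt{n\ln(1/\eps)}$. We do not determine the leading constant of $\SD_\eps$ for fixed $\eps$ or for general $k>0$.

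The upper bounds in both theorems are consequences of the following tail estimate.

\begin{theorem}\label{thm:tail}
For every product distribution $\pi$ there is a deterministic protocol for $\DISJ_{n,m}$, correct on every input, whose cost $K$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For an absolute constant $C$ and all $L\ge1$, we have $\pi\big(K>CF(L)\big)\le e^{-L}$.
\item For every $\eta>0$ there is $C'=C'(m,\eta)\ge1$ such that, for all $L\ge C'$,
\[\pi\big(K>(c_m+\eta)n^{1-1/m}L^{1/m}+C'L\big)\le e^{-L}.\]
\end{enumerate}
\end{theorem}

As in \cite{BFS86,BGK15,HMST26}, our protocol shrinks the ground set. In place of the monochromatic rectangles of \cite{HMST26}, it uses a one-sided version of the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW20}, which is also closely related to the spread approximations of Kupavskii and Zakharov \cite{KZ24}. We apply this partition with a slowly increasing density parameter, whose role resembles that of the clock in the protocol for AND from \cite{BGPW13}. The idea of treating correlated inputs by a protocol with very small failure probability under a product distribution comes from \cite{BGK15,HMST26}.

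The lower bounds use the direct sum method of Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS04}. For Theorem~\ref{thm:order}, we combine an inequality of Jayram \cite{J09} with a comparison of relative entropy and Hellinger distance. Kazemi and Jog \cite{KJ26} recently used such a combination for the coin problem, and reproved the bound of \cite{BO15} with it. For Theorem~\ref{thm:sharp}, we use a potential function, following the method of Ma--Ishwar \cite{MI13} and \cite{BGPW13}; see \cite{FHLY} for its application to the multiparty AND function.

\medskip\noindent
\textbf{Paper organization.} Section~\ref{sec:dense} contains the partition lemma, and Section~\ref{sec:protocol} builds on it to prove Theorem~\ref{thm:tail}. The lower bound arguments are in Section~\ref{sec:lower}. Theorems~\ref{thm:order} and~\ref{thm:sharp} are deduced in Section~\ref{sec:correlation}.

\section{Distributions which rarely avoid a set}\label{sec:dense}

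Let $0<p<1$. Call a random set $A$ \emph{$p$-dense on $U$} if
\[\Pb[A\cap T=\varnothing]\le(1-p)^{|T|}\qquad\text{for every }T\subseteq U.\]
This property passes to subsets of $U$. The first lemma splits an arbitrary distribution into dense pieces, by the greedy procedure of \cite{GPW20}.

\begin{lemma}\label{lem:partition}
Let $A$ be a random subset of $[n]$ with distribution $\lambda$, let $U\subseteq[n]$ and let $0<p<1$. There is a partition of the support of $\lambda$ into nonempty families $\cF_1,\dots,\cF_t$, together with sets $S_j\subseteq U$ and numbers $\delta_j\in(0,1]$, such that
\begin{enumerate}[label=(\roman*)]
\item conditioned on $A\in\cF_j$, the set $A$ is disjoint from $S_j$ and $p$-dense on $U\setminus S_j$;
\item $\lambda(\cF_j)\ge\delta_j(1-p)^{|S_j|}$ for every $j$, and $\sum_j\lambda(\cF_j)\delta_j^{-1/2}\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cF_1,\dots,\cF_{j-1}$ have been chosen and that the remaining part $\cR$ of the support is nonempty. Put $\delta_j=\lambda(\cR)$. Let $S_j$ be an inclusion-maximal set $S\subseteq U$ with
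\[\Pb[A\cap S=\varnothing\mid A\in\cR]\ge(1-p)^{|S|};\]
there is one, since $S=\varnothing$ qualifies. Let $\cF_j$ consist of the members of $\cR$ disjoint from $S_j$. Then $\lambda(\cF_j)\ge\delta_j(1-p)^{|S_j|}>0$, so the process terminates. For nonempty $T\subseteq U\setminus S_j$, maximality gives
\[\Pb[A\cap T=\varnothing\mid A\in\cF_j]=\frac{\Pb[A\cap(S_j\cup T)=\varnothing\mid A\in\cR]}{\Pb[A\cap S_j=\varnothing\mid A\in\cR]}<(1-p)^{|T|},\]
which proves (i). Finally, with $\delta_{t+1}=0$, the sum in (ii) is $\sum_j(\delta_j-\delta_{j+1})\delta_j^{-1/2}\le\int_0^1x^{-1/2}\,dx=2$.
\end{proof}

The second lemma shows that independent dense sets are at least as likely to have a common element as binomial ones. It loses nothing, which is why we can obtain exact constants.

\begin{lemma}\label{lem:dense}
If $A_1,\dots,A_m$ are independent and $p$-dense on $U$, then
\[\Pb[U\cap A_1\cap\dots\cap A_m=\varnothing]\le(1-p^m)^{|U|}.\]
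\end{lemma}

\begin{proof}
Let $A$ be $p$-dense on $T$ and let $z\in[0,1]$. Using the convention $0^0=1$ and expanding the product, we get
\[\bE(1-z)^{|A\cap T|}=\bE\prod_{j\in T}\big(1-z+z\,1_{j\notin A}\big)\le\sum_{S\subseteq T}(1-z)^{|T|-|S|}z^{|S|}(1-p)^{|S|}=(1-pz)^{|T|}.\]
Put $T_i=U\cap A_1\cap\dots\cap A_i$ and $T_0=U$. Conditioning on $A_1,\dots,A_{i-1}$ gives $\bE(1-z)^{|T_i|}\le\bE(1-pz)^{|T_{i-1}|}$. We start from $i=m$ and $z=1$, where the left-hand side is $\Pb[T_m=\varnothing]$, and apply this $m$ times.
\end{proof}

\section{A Protocol for Product Distributions}\label{sec:protocol}

We begin with some estimates on the increasing function $g$. For $0<t<1$, we have $g(t)\ge t^{1/m}\ge\sqrt t$. Also, $m(1-t^{1/m})$ increases with $m$, so it lies between $2(1-\sqrt t)$ and $\ln(1/t)$. It follows that $g(t)=\Theta(\ln m)$ for $1/16\le t\le1/2$, and that for $t\le1/16$,
\begin{equation}\label{eq:derivative}
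tg'(t)=\frac{t^{1/m}}{m(1-t^{1/m})}\le\frac23g(t).
\end{equation}
Consequently, for an absolute constant $C_0$,
\begin{equation}\label{eq:growth}
g(t)\le C_0(t/u)^{2/3}g(u)\qquad\text{whenever }0<u\le t\le1/2.
\end{equation}
In particular, $F(aL)=O(aF(L))$ for $a\ge1$, and $F(L)=\Theta(m+n\ln m)$ for $L\ge n/16$.

We also need the following \emph{listing protocol} (compare \cite{BO15}), which decides whether a publicly known set $U$ contains a common element of $A_1,\dots,A_m$. Cut $U$ into $\lceil|U|/m\rceil$ blocks of size at most $m$. For each block, every player in turn lists the elements of the block which she misses and which nobody has listed yet. The unlisted elements are exactly the common ones. An entry takes $1+\lceil\log_2m\rceil$ bits and the end of a list takes one bit, so the cost is at most $m+4|U|\log_2m$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
If $m>n^{1/3}$, we use the listing protocol on $[n]$. Its cost is then bounded in terms of $m$, which gives (ii), and also (i) for bounded $m$. For large $m$, we have $g(1/2n)\ge\ln(m/\ln2n)\ge\frac12\ln m$, so the cost is $O(F(1))$. From now on assume that $m\le n^{1/3}$, and thus $n\ge8$.

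Mix each marginal of $\pi$ with the uniform distribution, giving the latter weight $1/m$. The resulting product distribution $\pi'$ has full support, and $\pi\le(1-1/m)^{-m}\pi'\le4\pi'$. In this proof, $\Pb$ and $\bE$ refer to $\pi'$. The inputs leading to a given partial transcript form a product set. Hence, conditioned on the transcript, the sets $A_i$ are independent, their distributions are known to all players, and a message changes only the distribution of its sender's set.

Let $\gamma=1/\ln n\le1/2$ and $\ell=\lceil\ln n/\ln(1+\gamma)\rceil=O(\ln^2n)$. For $0\le s\le\ell$, put
\[\theta_s=\tfrac1{16}(1+\gamma)^{s-\ell}\qquad\text{and}\qquad p_s=\theta_s^{1/m},\]
and note that $\theta_0\le1/n$.

\medskip\noindent
\textbf{Protocol specification.} The players keep counters $N_0,\dots,N_\ell$, initially zero, and process the set $[n]$ at level $0$. To \emph{process a set $U$ at level $s\le\ell$}, they repeat the following \emph{round} until $U$ is empty.
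\begin{enumerate}
\item For $i=1,\dots,m$, apply Lemma~\ref{lem:partition} to the current distribution $\lambda$ of $A_i$, the current set $U$ and $p=p_s$. Player $i$ announces the index $j$ with $A_i\in\cF_j$, using a prefix-free code with lengths $\lceil\log_2(1/\lambda(\cF_j))\rceil$. The elements of $S_j$ are \emph{deleted} from $U$.
\item If $U\ne\varnothing$, the first $\min\{|U|,\lfloor\gamma N_s\rfloor+1\}$ elements of $U$ form a \emph{batch} $B$ of level $s$. The players take $B$ out of $U$, add $|B|$ to $N_s$, and process $B$ at level $s+1$.
\end{enumerate}
To process a set at level $\ell+1$, they run the listing protocol on it. If this finds a common element, the whole protocol stops with the answer ``intersecting''. If the processing of $[n]$ finishes without this happening, the answer is ``disjoint''.

Call a set \emph{clean} if it contains no common element. A deleted element is never common, so the protocol stops while processing a set if and only if this set is not clean. In particular, the answer is always correct. Let $K$ be the cost of this protocol.

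\medskip\noindent
\textbf{The number of messages.} Call a batch \emph{full} if its size is $\lfloor\gamma N_s\rfloor+1$. After $j\ge1$ full batches of level $s$, we have $(1+\gamma)^{j-1}\le N_s\le n$, so each level has at most $\ell+1$ of them. A round which produces no full batch empties its set $U$. Therefore, the number $b_s$ of rounds at level $s$ satisfies $b_s\le\ell+1+b_{s-1}$, where $b_{-1}=1$. Hence there are $O(\ell^3)$ rounds in total, and on every input the number of messages sent in step (1) is at most some fixed $M=O(m\ln^6n)$.

\medskip\noindent
\textbf{Few elements reach high levels.} From now on, $N_s$ denotes the final value of the counter. Let $Y_s$ be the total size of the clean batches of level $s$. Only the last batch of a level can fail to be clean, so $N_s\le(1+\gamma)Y_s+1$. We claim that
\begin{equation}\label{eq:level}
\Pb[\theta_sY_s\ge y]\le e^{-y}\qquad\text{for all }y\ge0.
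\end{equation}
Let $B_1,B_2,\dots$ be the batches of level $s$, followed by empty sets, and put
\[\Gamma_t=\prod_{a\le t}(1-\theta_s)^{-|B_a|}\,1_{B_a\text{ is clean}}.\]
Condition on the transcript up to the moment when $B_{t+1}$ is formed, or on the whole transcript if this never happens. This determines $\Gamma_0,\dots,\Gamma_t$ and $B_{t+1}$. By step (1), the sets $A_i$ are now independent and $p_s$-dense on $B_{t+1}$. So by Lemma~\ref{lem:dense}, $B_{t+1}$ is clean with probability at most $(1-\theta_s)^{|B_{t+1}|}$. Thus $(\Gamma_t)$ is a nonnegative supermartingale with $\Gamma_0=1$. Since $\max_t\Gamma_t\ge e^{\theta_sY_s}$, the maximal inequality gives \eqref{eq:level}.

\medskip\noindent
\textbf{The total cost.} By Lemma~\ref{lem:partition}(ii), a message at level $s$ has length at most
\[1+\frac{|S_j|g(\theta_s)+\ln(1/\delta_j)}{\ln2}.\]
Let $W$ be the sum of the terms $\ln(1/\delta_j)$ over all messages. Given the past, each message multiplies $e^{W/2}$ by a factor of expectation at most $2$. Hence $\bE e^{W/2}\le2^M$, and $\Pb[W>2M+2x]\le e^{-x}$ for all $x\ge0$.

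Let $1\le L\le n/16$, let $r$ be the largest index with $\theta_r\le L/n$, and write $\theta=\theta_r$. Then $L/(1+\gamma)\le\theta n\le L$. Put $\Delta_s=g(\theta_{s+1})-g(\theta_s)$ for $s<\ell$ and $\Delta_\ell=4\ln m$. An element deleted at level $s$ contributes $g(\theta_s)\le g(\theta)+\sum_{r\le a<s}\Delta_a$ to $K\ln 2$, and it is counted in $N_a$ for every $a<s$. The runs of the listing protocol contribute at most $\Delta_\ell N_\ell+M$. Since $\sum_s\Delta_s=O(\ln m)$, we obtain
\[K\ln2\le ng(\theta)+\sum_{s=r}^\ell\Delta_sN_s+W+2M\le ng(\theta)+(1+\gamma)\sum_{s=r}^\ell\Delta_sY_s+W+O(m\ln^6n).\]
Let
\[Q=\sum_{s=r}^\ell\frac{\Delta_s}{\theta_s}\le(1+\gamma)\int_\theta^{1/16}\frac{g'(t)}t\,dt+64\ln m.\]
The variable $Y=Q^{-1}\sum_{s\ge r}\Delta_sY_s$ is a convex combination of the variables $\theta_sY_s$. Therefore, by convexity and \eqref{eq:level},
\[\Pb[Y>x+1]\le\bE(Y-x)_+\le\max_s\bE(\theta_sY_s-x)_+\le e^{-x}.\]
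Take $x=L+3$. Outside an event of $\pi$-measure at most $4\cdot2e^{-L-3}\le e^{-L}$, we then have
\begin{equation}\label{eq:cost}
K\ln2\le ng(\theta)+(1+\gamma)^2(L+4)\int_\theta^{1/16}\frac{g'(t)}t\,dt+O(L\ln m+m\ln^6n).
\end{equation}

To cover larger $L$, we make one modification. Put $K_0=m+4n\log_2m$. If the protocol is about to exceed $K_0$ bits, the players abandon it and run the listing protocol on $[n]$. The new cost is at most $2\min\{K,K_0\}$, and it equals $K$ if $K\le K_0$. This gives (i) for $L\ge n/16$.

For $L\le n/16$, inequalities \eqref{eq:derivative} and \eqref{eq:growth} show that both the integral in \eqref{eq:cost} and $\ln m=O(g(1/16))$ are $O(g(\theta)/\theta)$. Moreover, $L/\theta\le2n$ and $m\ln^6n=O(\sqrt n)=O(ng(\theta))$. So the right-hand side of \eqref{eq:cost} is $O(ng(\theta))=O(F(L))$, which proves (i).

For (ii), fix $m$ and let $L$ and $n/L$ tend to infinity. Then $\gamma\to0$, $\theta\sim L/n$, $g(\theta)\sim\theta^{1/m}$ and
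\[\int_\theta^{1/16}\frac{g'(t)}t\,dt=\int_\theta^{1/16}\frac{t^{1/m-2}}{m(1-t^{1/m})}\,dt\sim\frac{\theta^{1/m-1}}{m-1}.\]
The right-hand side of \eqref{eq:cost} is thus $\big(1+\frac1{m-1}+o(1)\big)n^{1-1/m}L^{1/m}$, which is $o(K_0)$. This proves (ii) in the range $C''\le L\le n/C''$, for some $C''=C''(m,\eta)$. If $L>n/C''$, then $2K_0\le C'L$ for a suitable $C'\ge C''$.
\end{proof}

\section{Lower Bounds for Binomial Sets}\label{sec:lower}

Let $0<\theta\le1/2$ and $p=\theta^{1/m}$. Let $\pi_\theta$ be the distribution in which every element belongs to every set independently with probability $p$. For $b\in\{0,1\}$, let $\nu_b$ be $\pi_\theta$ conditioned on $|A_1\cap\dots\cap A_m|=b$. If a protocol errs with probability $e_b$ under $\nu_b$, we call $1-e_0-e_1$ its \emph{advantage}. The goal of this section is the following lemma.

\begin{lemma}\label{lem:lower}
Let $K$ be the cost of a deterministic protocol for $\DISJ_{n,m}$.
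\begin{enumerate}[label=(\roman*)]
\item For every $\alpha>0$ there are $c>0$ and $\theta^*\in(0,1/2]$, depending only on $\alpha$, such that if $\theta\le\theta^*$ and the advantage is at least $\alpha$, then $\bE_{\nu_0}K\ge cn\,g(\theta)$.
\item If $m$ is fixed, $\theta\to0$ and the advantage tends to $1$, then $\bE_{\nu_0}K\ge(c_m-o(1))\,n\theta^{1/m}$.
\end{enumerate}
\end{lemma}

We first treat a single element. Let $v_1,\dots,v_m$ be independent and uniform in $[0,1]$, and let $X_i=1_{v_i\le p}$. Let $\xi$ be the pair consisting of the position and the value of the largest $v_i$. Write $\sigma$ for the distribution of $(X,\xi)$ conditioned on $X\ne\one$. Given $\xi=(a,v)$ with $v>p$, the bits are independent: $X_a=0$, and each other bit equals $1$ with probability $p/v$.

Consider a finite private-coin protocol in which player $i$ holds one bit $X_i$. Let $\Pi$ be its transcript and let $\cE$ be the event that it answers ``intersecting''. Define its \emph{advantage} as $\Pb[\cE\mid X=\one]-\Pb_\sigma[\cE]$, and put $\IC=I_\sigma(X:\Pi\mid\xi)$.

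\begin{lemma}\label{lem:bit}
\begin{enumerate}[label=(\roman*)]
\item If the advantage is at least $\alpha>0$, then $\IC\ge\frac{g(\theta)}{32}\big(\frac{\alpha^2}{16}-\sqrt\theta\ln\frac1\theta\big)$.
\item If $m$ is fixed, $\theta\to0$ and the advantage tends to $1$, then $\IC\ge\big(\frac m{m-1}-o(1)\big)p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability of a partial transcript is a product of $m$ factors, the $i$-th depending only on $X_i$. So, as before, independent bits remain independent given the transcript, and a message changes only the distribution of its sender's bit.

Write $X_{-i}$ for the bits other than $X_i$. Let $J_{i,y}(r)$ be the value of $I(X_i:\Pi)$ when $X_{-i}=y$ is fixed and $\Pb[X_i=1]=r$. This is a concave function of $r$ which vanishes at $0$ and $1$. Let $d(x\|r)$ be the relative entropy between Bernoulli distributions with means $x$ and $r$. If the bits are independent with mean $r$ and $x_i=\Pb[X_i=1\mid\Pi]$, then conditional independence gives
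\begin{equation}\label{eq:posterior}
J_{i,y}(r)=\bE\big[d(x_i\|r)\mid X_{-i}=y\big]\qquad\text{and}\qquad I(X:\Pi)=\sum_i\bE\, d(x_i\|r).
\end{equation}
For the same reason, $\IC=\sum_iI_\sigma(X_i:\Pi\mid X_{-i},\xi)$. Let $V_i=\max_{a\ne i}v_a$. The $i$-th term receives a contribution only when $V_i>p$ and $v_i<V_i$, and given $(v_a)_{a\ne i}$, the latter has probability $V_i$. Hence, with expectations taken over the unconditioned $v_1,\dots,v_m$,
\begin{equation}\label{eq:IC}
\IC=\frac1{1-\theta}\sum_i\bE\big[1_{V_i>p}\,V_i\,J_{i,X_{-i}}(p/V_i)\big].
\end{equation}

\medskip\noindent
\textbf{Proof of (i).} Here all expectations refer to independent bits with mean $p$. Concavity and $J_{i,y}(1)=0$ imply $vJ_{i,y}(p/v)\ge\frac{v-p}{1-p}J_{i,y}(p)$ for $p<v\le1$. Given $X_{-i}=y\ne\one$, the variable $V_i$ is the maximum of one or more uniform points of $(p,1]$, so $\frac{V_i-p}{1-p}$ has mean at least $1/2$. Thus \eqref{eq:posterior} and \eqref{eq:IC} give
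\begin{equation}\label{eq:half}
\IC\ge\frac12\sum_i\bE\big[1_{X_{-i}\ne\one}\,d(x_i\|p)\big].
\end{equation}

First, we show that for all $x\in[0,1]$,
\begin{equation}\label{eq:hellinger}
d(x\|p)\ge\frac{g(\theta)}{16}\big(1-\sqrt{x/p}\big)^2.
\end{equation}
For $p\le1/2$, this follows from $g(\theta)\le2p$ and the standard inequality $d(x\|p)\ge(\sqrt x-\sqrt p)^2$. For $p>1/2$, put $q=1-p$ and $u_t=p+t(x-p)$. Then $u_t(1-u_t)\le q+t$, and Taylor's formula gives
\[d(x\|p)=(x-p)^2\int_0^1\frac{(1-t)\,dt}{u_t(1-u_t)}\ge\frac{(x-p)^2}2\int_0^{1/2}\frac{dt}{q+t}\ge\frac{(x-p)^2}4\ln\frac1q.\]
Since $\ln(1/q)=g(\theta)$ and $(1-\sqrt{x/p})^2\le(1-x/p)^2\le4(x-p)^2$, we get \eqref{eq:hellinger}.

Next, let $f_i=\sqrt{x_i/p}$, $f_T=\prod_{i\in T}f_i$ and $f=f_{[m]}$. We need Jayram's inequality \cite{J09}, which here reads
\begin{equation}\label{eq:jayram}
\bE(1-f)^2\le4\sum_i\bE(1-f_i)^2.
\end{equation}
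We include the argument. We have $\bE f_T^2=p^{-|T|}\Pb[X_i=1\text{ for all }i\in T]=1$. So, writing $a(T)=1-\bE f_T$, we get $\bE(1-f_T)^2=2a(T)$, and $\bE(1-f_T)(1-f_{T'})=a(T)+a(T')-a(T\cup T')$ for disjoint $T,T'$. For pairwise disjoint $T_1,\dots,T_N$, expanding $\bE\big(\sum_i(1-f_{T_i})\big)^2\ge0$ therefore yields
\[\sum_{i<j}a(T_i\cup T_j)\le N\sum_ia(T_i).\]
If $N$ is even, averaging over perfect matchings shows that the sets can be merged in pairs so that $\sum_ia(T_i)$ grows by a factor of at most $N/(N-1)$. Start from the singletons, add empty sets to make $N$ a power of two, and merge until one set is left. As $\prod_{j\ge1}(1-2^{-j})\ge1/4$, this proves \eqref{eq:jayram}.

By Bayes' rule, $f^2$ is the density of the distribution of $\Pi$ given $X=\one$ with respect to the unconditioned one. Hence, by the Cauchy--Schwarz inequality,
\[\frac\alpha2\le(1-\theta)\alpha\le\Pb[\cE\mid X=\one]-\Pb[\cE]\le\frac12\bE|f^2-1|\le\big(\bE(1-f)^2\big)^{1/2},\]
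and so $\sum_i\bE(1-f_i)^2\ge\alpha^2/16$.

It remains to discard the events $X_{-i}=\one$. Since $x_i=\Pb[X_i=1\mid\Pi,X_{-i}]$, we have $\bE[f_i^2\mid X_{-i}=\one]=1$. Also $f_i\ge\sqrt pf_i^2$, so $\bE[(1-f_i)^2\mid X_{-i}=\one]\le2(1-\sqrt p)\le\ln(1/p)$. Consequently,
\[\sum_i\bE\big[1_{X_{-i}=\one}(1-f_i)^2\big]\le mp^{m-1}\ln\frac1p\le\sqrt\theta\ln\frac1\theta.\]
Together with \eqref{eq:half} and \eqref{eq:hellinger}, this proves (i).

\medskip\noindent
\textbf{Proof of (ii).} Let $r=\sqrt p$. By concavity, $J_{i,y}(t)/t$ is nonincreasing, so $vJ_{i,y}(p/v)\ge\frac prJ_{i,y}(r)$ for $v\ge r$. With probability $1-o(1)$, all $v_a$ with $a\ne i$ exceed $r$, in which case $X_{-i}=\zero$. So \eqref{eq:IC} gives $\IC\ge(1-o(1))\frac pr\sum_iJ_{i,\zero}(r)$.

From now on, let the bits be independent with mean $r$. We have $\Pb[X_{-i}\ne\zero]\le mr$ and $J_{i,y}(r)\le H(X_i)=o(1)$. Hence \eqref{eq:posterior} implies $I(X:\Pi)\le\sum_iJ_{i,\zero}(r)+o(r)$, and it suffices to show that $I(X:\Pi)\ge(\frac m{m-1}-o(1))r$.

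For $x\in[0,1]^m$, define the continuous function
\[\Phi(x)=\int_0^\infty\prod_{i=1}^m\min\{1,x_i/t\}\,dt.\]
The integrand is at most $\min\{1,x_1\cdots x_m/t^m\}$. Therefore $\Phi(x)\le\frac m{m-1}(x_1\cdots x_m)^{1/m}$, with equality if all $x_i$ are equal. Fixing $i$ and writing $G(t)=\prod_{a\ne i}\min\{1,x_a/t\}$, we have for $0<x_i<1$ that
\[\frac{\partial\Phi}{\partial x_i}=\int_{x_i}^\infty\frac{G(t)}t\,dt\qquad\text{and}\qquad\frac{\partial^2\Phi}{\partial x_i^2}=-\frac{G(x_i)}{x_i}\ge-\frac1{x_i(1-x_i)}=-\frac{\partial^2}{\partial x_i^2}d(x_i\|r).\]
Thus $\Psi(x)=\Phi(x)+\sum_id(x_i\|r)$ is convex in each variable separately.

As the protocol runs, the vector of conditional means of the bits is a martingale. It starts at $(r,\dots,r)$, and each transmitted bit moves only the coordinate of its sender. So the expectation of $\Psi$ never decreases. For the final vector $x$ and $R=x_1\cdots x_m/r^m$, this gives
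\[I(X:\Pi)\ge\Phi(r,\dots,r)-\bE\Phi(x)\ge\frac m{m-1}\,r\,\big(1-\bE R^{1/m}\big).\]
Here $R$ is the density of the distribution of $\Pi$ given $X=\one$. The advantage tends to $1$, and $X=\zero$ with probability $1-o(1)$ both under $\sigma$ and under the present distribution. Hence $\Pb[\cE]=o(1)$ and $\bE[R\,1_{\cE^c}]=o(1)$. By H\"older's inequality, $\bE R^{1/m}\le\Pb[\cE]^{1-1/m}+\bE[R\,1_{\cE^c}]^{1/m}=o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $(X^j,\xi^j)$, $j\in[n]$, be independent samples from $\sigma$. The sets $A_i=\{j:X_i^j=1\}$ have joint distribution $\nu_0$. The transcripts form a prefix-free code, and the $X^j$ are independent given $\xi^1,\dots,\xi^n$, so
\begin{equation}\label{eq:sum}
\ln2\cdot\bE_{\nu_0}K\ge H(\Pi)\ge I(X^1,\dots,X^n:\Pi\mid\xi^1,\dots,\xi^n)\ge\sum_jI(X^j:\Pi\mid\xi^1,\dots,\xi^n).
\end{equation}
Every choice of $j$ and of the values $(\xi^a)_{a\ne j}$ defines a private-coin protocol on single bits: each player places her bit in position $j$, samples her other bits given these values, and then follows the original protocol. Choose $j$ uniformly and the $\xi^a$ according to $\sigma$. The mean of $\IC$ is the right-hand side of \eqref{eq:sum} divided by $n$. The input $\one$ generates $\nu_1$ and an input from $\sigma$ generates $\nu_0$, so the mean advantage is $1-e_0-e_1$.

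In case (i), the advantage is thus at least $\alpha/2$ with probability at least $\alpha/2$. In case (ii), it is $1-o(1)$ with probability $1-o(1)$. As $\IC\ge0$ always holds, both statements follow from Lemma~\ref{lem:bit}.
\end{proof}

\section{Distributions with Bounded Correlation}\label{sec:correlation}

To pass from the product of the marginals to $\mu$ itself, we use two standard properties of relative entropy. They replace the Substate theorem used in \cite{BGK15,HMST26}.

\begin{lemma}\label{lem:transfer}
Let $\mu,\pi$ be distributions on a finite set with $\KL(\mu\|\pi)\le k$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi(\cE)\le\eps e^{-1-k/\eps}$, then $\mu(\cE)\le\eps$.
\item For a real function $K$, define $\Lambda(a)=-\ln\pi(K\ge K(a))$ on the support of $\pi$. Then for every $0<\zeta<1$, we have $\bE_\mu\Lambda\le(k+\ln(1/\zeta))/(1-\zeta)$.
\end{enumerate}
\end{lemma}

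\begin{proof}
If $u=\mu(\cE)>\eps$, then the data processing inequality gives the contradiction
\[k\ge d(u\|\pi(\cE))\ge u\ln\frac u{\pi(\cE)}-u>\frac{uk}\eps\ge k.\]
For (ii), note that $\pi(\Lambda\ge x)\le e^{-x}$ for all $x\ge0$. So by Jensen's inequality,
\[(1-\zeta)\bE_\mu\Lambda-\KL(\mu\|\pi)\le\ln\bE_\pi e^{(1-\zeta)\Lambda}\le\ln(1/\zeta).\qedhere\]
\end{proof}

We use (ii) through the following observation: if $\pi(K>T)\le e^{-L}$ and $L>\Lambda(a)$, then $K(a)\le T$. For the lower bounds, recall that $I(\mu)\le\KL(\mu\|\pi)$ for every product distribution $\pi$. Also, under $\pi_\theta$, the probabilities of having no common element and exactly one common element are
\begin{equation}\label{eq:weights}
w_0=(1-\theta)^n\qquad\text{and}\qquad w_1=n\theta(1-\theta)^{n-1}.
\end{equation}
So a protocol with error at most $\eps$ under $\pi_\theta$ satisfies $e_0+e_1\le\eps/\min\{w_0,w_1\}$.

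\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $I(\mu)\le k$, and run the protocol of Theorem~\ref{thm:tail} for the product $\pi$ of the marginals of $\mu$. By Lemma~\ref{lem:transfer}(i), its cost exceeds $CF(1+\ln(1/\eps)+k/\eps)$ with probability at most $\eps$ under $\mu$. Stopping it at this point gives the upper bound on $\SD_\eps$. Moreover, by the observation above,
\[K\le CF(\Lambda+k+1)\le O\Big(\frac{\Lambda+k+1}{k+1}\Big)F(k+1).\]
Lemma~\ref{lem:transfer}(ii) with $\zeta=1/2$ now gives $\bE_\mu K=O(F(k+1))$.

By Markov's inequality, $\ZD\ge\SD_{1/3}/3$. So it remains to prove that $\SD_\eps(n,m,k)=\Omega(F(L))$, where $L=\min\{n,\ln(1/\eps)+k/\eps\}$.

First, we show that $\SD_\eps(n,m,k)\ge m/4$. Let the sets be independent, each equal to $\{1\}$ with probability $2^{-1/m}$ and empty otherwise. Suppose that at most $m/4$ players speak when all sets equal $\{1\}$. The transcript of this input then has probability at least $2^{-1/4}$. Depending on its answer, the protocol errs with probability at least $1/2$ or at least $2^{-1/4}-1/2$, and both exceed $1/3$.

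Now take $\theta^*$ from Lemma~\ref{lem:lower}(i) with $\alpha=0.09$, and let $\beta=\min\{\theta^*,1/12\}$. Suppose that $L<1/\beta$, so that $F(L)=O(F(1))$, and put $\theta=1/(n+1)$. If $\theta>\theta^*$, then $n$ is bounded and $F(1)=O(m)$, so we are done. Otherwise, $w_0=w_1\ge1/e$, and a protocol with error $\eps\le1/3$ under $\pi_\theta$ has advantage at least $1-e/3>0.09$. By Lemma~\ref{lem:lower}(i), its cost is $\Omega(ng(1/2n))$, as required.

Finally, suppose that $L\ge1/\beta$, and put $\theta=\beta L/n$. Then $n\theta\ge1$ and $\theta\le\beta$, so $w_0,w_1\ge e^{-2\theta n}\ge e^{-L/6}$. If $\ln(1/\eps)\ge L/2$, let $\mu=\pi_\theta$. Error at most $\eps$ under $\mu$ then forces $e_0+e_1\le e^{-L/3}\le2/3$. Otherwise, we have $k/\eps\ge L/2$, and we let
\[\mu=(1-3\eps)\pi_\theta+\frac{3\eps}2(\nu_0+\nu_1).\]
Since $\KL(\nu_b\|\pi_\theta)=\ln(1/w_b)\le L/6$, convexity gives $I(\mu)\le\KL(\mu\|\pi_\theta)\le\eps L/2\le k$. Again, error at most $\eps$ forces $e_0+e_1\le2/3$. In both cases, Lemma~\ref{lem:lower}(i) and \eqref{eq:growth} yield $D^\mu_\eps\ge cn\,g(\beta L/n)=\Omega(ng(L/2n))$.
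\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $0<\eta<1$, and note that $L=o(n^{1-1/m}L^{1/m})$. Stopping the protocol of Theorem~\ref{thm:tail} at the threshold in part (ii) shows that
\[\SD_{e^{-L}}(n,m,0)\le(c_m+\eta+o(1))n^{1-1/m}L^{1/m}.\]
If $I(\mu)\le L$, the protocol for the product of the marginals of $\mu$ satisfies
\[K\le(c_m+\eta)n^{1-1/m}(\Lambda+C')^{1/m}+C'(\Lambda+C').\]
Lemma~\ref{lem:transfer}(ii) with $\zeta=1/L$ gives $\bE_\mu\Lambda\le(1+o(1))L$. By concavity, the same upper bound therefore holds for $\ZD(n,m,L)$.

For the lower bounds, put $\theta=(1-\eta)L/n$. By \eqref{eq:weights}, we have $w_0,w_1\ge e^{-(1-\eta/2)L}$ for large $n$. Hence a protocol with error at most $e^{-L}$ under the product distribution $\pi_\theta$ has advantage at least $1-e^{-\eta L/2}=1-o(1)$. Also, $I(\nu_0)\le\ln(1/w_0)\le L$, and a protocol which is correct on every input has advantage $1$. So Lemma~\ref{lem:lower}(ii) bounds both $D^{\pi_\theta}_{e^{-L}}$ and $Z^{\nu_0}$ from below by
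\[(c_m-o(1))(1-\eta)^{1/m}n^{1-1/m}L^{1/m}.\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\end{document}
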